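\documentclass[prl,showkeys,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Non-negative least square fit attains the resolution limit of analytic
continuation from temperature Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a one-particle spectral function can be obtained
from $N$ Matsubara values with error $\epsilon$, when $\ln(1/\epsilon)\gg\ln N$.
A non-negative least square fit with no grid, no regularization and no frequency
window is proved to return the spectrum, broadened by $\eta$, with relative error
$e^{-\eta t_*(\omega)}$ to leading order in the exponent. No method has a better
exponent on any spectrum with a broad continuum. The time $t_*$ is found in closed
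form, uniformly in the temperature $T$. For large $N$ it is
$(\pi T)^{-1}\arsinh[2T\ln(1/\epsilon)/\sqrt{\omega^2+\pi^2T^2}]$. For a spectrum
of finite bandwidth, the same fit reaches the optimal exponent for that bandwidth
without knowing it. We also find the exact order of the errors in the weight,
position and width of a delta peak inside a continuum.
\end{abstract}

\keywords{one-particle spectral function, temperature Green function,
non-negative least square fit, resolution limit, constrained equilibrium measure}
\maketitle

In an ill-posed inverse problem, very different causes produce responses that
agree to many digits. A full solution therefore has two parts: a method, and a
statement of how much any method can recover. In this paper we give both for the
analytic continuation of a fermionic Green function.

The spectrum is a probability measure $\mu$ on the real axis, which may contain
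both delta peaks and a continuum. Its Green function and its broadened spectral
function are
\begin{equation}
G(z)=\int\frac{d\mu(x)}{z-x},\qquad A_\eta(\omega)=-\frac1\pi\im G(\omega+i\eta).
\end{equation}
Exact values at all frequencies $\omega_n=(2n+1)\pi T$ fix $\mu$ \cite{BM}. In
practice one has numbers $g_n$ for $0\le n<N$, with $N\ge2$, and knows only that
\begin{equation}
\|g-G\|\equiv T\Big(\sum_{n<N}|g_n-G(i\omega_n)|^2\Big)^{1/2}\le\epsilon .
\label{noise}
\end{equation}
We write $\beta=1/T$, $L=\ln(1/\epsilon)$, $\Omega=2\pi NT$ and
$r=\sqrt{\omega^2+\pi^2T^2}$.

Precise data are usually treated by Pad\'e approximants \cite{VS}, Nevanlinna
interpolation \cite{Fei} or pole fitting \cite{poles}. For exact data,
Nevanlinna--Pick theory also gives the set of all possible values of $G(z)$
\cite{BJO}. Liu \cite{Liu} proposed a least square scheme in which a piecewise
linear continuum and movable delta peaks are fitted under a positivity constraint
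and Tikhonov regularization. It performed comparably to the Pad\'e scheme in four
examples. No error bound was given, and three questions were left open: the loss
of quality at high and low temperature, the treatment of broadened peaks, and the
treatment of peaks inside a continuum.

Noisy data are usually treated by maximum entropy or stochastic methods
\cite{MEM}, and the resulting uncertainty has been explored numerically
\cite{Goulko}. Convex duality now gives rigorous bounds for a given data set
\cite{boot}, and the best positive fit has been studied as a projection onto a
cone \cite{cone,Grab}. These bounds are outputs of an optimization, so they do not
say in advance what precision is needed. On the analytic side, the resolution of
Laplace inversion is known to scale as $|\omega|/L$ \cite{MP}. Sharp power laws are
known for Hardy class functions given on a curve, and there is a resolvent formula
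for finite data \cite{GH}. Thermal continuation has been studied through
orthogonal expansions \cite{CDV} and through the singular values and conditioning
of the kernel \cite{SVD}. To our knowledge, none of these works determines the
attainable error jointly in $T$, $N$, $\epsilon$ and $\omega$.

We ask for a scheme with the following properties.
\begin{enumerate}
\item It needs no grid, regularization parameter or frequency window.
\item Its global minimum can be certified.
\item Its error is bounded in advance, for every spectrum.
\item No other scheme has a better error exponent.
\end{enumerate}
The first two are obtained by known means. The last two are the results of this
paper.

The scheme is to minimize the residue $\|g-G_\nu\|$ over all measures $\nu\ge0$ on
the whole real axis with $\nu(\mathbb R)\le1$. The vectors $(G_\nu(i\omega_n))_n$
form the convex hull of a compact curve in $\mathbb R^{2N}$. Hence a minimizer
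exists, and it can be taken to have at most $2N+1$ delta peaks. For a trial $\nu$
put
\[
\chi(x)=2T^2\re\sum_n\frac{\overline{g_n-G_\nu(i\omega_n)}}{i\omega_n-x}.
\]
By convexity, no competitor lowers the squared residue by more than
$\sup\chi-\int\chi\,d\nu$, and this number vanishes at a minimizer. This criterion
goes back to Caprini (see Ref.~\cite{Grab}). It replaces the scan for residue drops
in Ref.~\cite{Liu} by the maximization of one rational function.

We call $\nu$ \emph{acceptable} if $\nu\ge0$, $\nu(\mathbb R)\le1$ and
$\|g-G_\nu\|\le\epsilon$. The minimizer is acceptable, because $\mu$ is a
competitor. Our upper bounds hold for every acceptable $\nu$. We write
$\hat A_\eta$ for its broadened spectrum and $\Delta=G_\nu-G$, so that
$\|\Delta\|\le2\epsilon$.

The main idea is that the noisy data are worth as much as exact data on a suitable
subset $S\subset\{0,\dots,N-1\}$. For a half bandwidth $0<W\le\infty$, define
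\begin{gather}
\xi_n=\frac{\omega_n}{\sqrt{1+\omega_n^2/W^2}},\qquad
v_{jk}=\ln\left|\frac{\xi_j+\xi_k}{\xi_j-\xi_k}\right|,\qquad
V_S(j)=\sum_{k\in S,\ k\ne j}v_{jk},\\
\tau_S(\omega)=\sum_{j\in S}\frac{2\omega_j}{\omega^2+\omega_j^2}
\sqrt{\frac{1+\omega_j^2/W^2}{1-\omega^2/W^2}} .
\label{tau}
\end{gather}
We call $S$ \emph{balanced} if
\begin{equation}
V_S(j)\le L+40\ln N\quad(j\in S),\qquad V_S(j)\ge L-40\ln N\quad(j\notin S).
\label{bal}
\end{equation}
Balanced sets always exist. Add or remove single points as long as this lowers
$\sum_{j<k\in S}v_{jk}-L|S|$. When the descent stops, Eq.~(\ref{bal}) holds even
without the terms $40\ln N$. This is a form of the maximal volume principle
\cite{GT}.

Fix $0<\kappa<1$. The letters $c$ and $C$ denote positive constants that depend
on $\kappa$ only and may change from line to line. We put $z=\omega+i\eta$ and
$E=[-W,W]$, and assume
\begin{equation}
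L\ge100\ln N,\qquad r\le(1-\kappa)W,\qquad 0<\eta\le\kappa r/2 .
\label{range}
\end{equation}
The small parameter is $\theta=(\ln N)/L+\eta^2/r^2$.

For a bounded function $w\ge0$ on $E$, let $\bar w$ be its geometric mean with
respect to the harmonic measure of the complement of $E$, seen from $z$. It is at
least $\inf w$. It is positive when $\int_0^\pi\ln w(W\cos\phi)\,d\phi>-\infty$,
and then it tends to $w(\omega)$ as $\eta\to0$ at points of continuity.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume Eq.~(\ref{range}) and let $S$ be
balanced.}

\emph{(a) If $\mu$ is supported in $E$, then every acceptable fit obeys}
\begin{equation}
|\hat A_\eta(\omega)-A_\eta(\omega)|\le C\,e^{-(1-C\theta)\eta\tau_S(\omega)}
\big[\hat A_\eta(\omega)+A_\eta(\omega)+\eta/\Omega^2\big].
\label{upper}
\end{equation}

\emph{(b) If $W<\infty$ and $d\mu\ge w\,dx$ on $E$, then there are spectra
$\mu_\pm$, equal to $\mu$ outside $E$, with $\|G_\pm-G\|\le\epsilon$ and}
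\begin{equation}
\pm\big[A^\pm_\eta(\omega)-A_\eta(\omega)\big]\ge
c\,e^{-(1+C\theta)\eta\tau_S(\omega)}\,\bar w .
\label{lower}
\end{equation}
\medskip

In part (b), the exact values of $G$ are legitimate input for both $\mu_+$ and
$\mu_-$. Any method therefore errs on one of them by at least the right side of
Eq.~(\ref{lower}), even if it is told $W$. The fit in part (a) is not told $W$, and
its exponent is the same.

It is a general fact that a fit consistent with the data is nearly optimal in the
class over which it is sought \cite{MR}. Positivity is also known to act as a
regularizer \cite{SH}. Theorem 1 adds the value of the error, its validity for
individual spectra, and the adaptation to the bandwidth. For wide bands we can
evaluate the exponent in closed form.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\lambda=1$ if
$L/N\ge2\ln(1+\sqrt2)$. Otherwise let $\lambda\in(0,1)$ solve}
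\begin{equation}
\frac LN=\lambda\int_0^\pi\frac{d\phi}{1+\sqrt{1+\lambda\cos\phi}} .
\label{lambda}
\end{equation}
\emph{Define}
\begin{equation}
t_*(\omega)=\frac\beta\pi\arsinh\frac{\lambda\,\Omega^2}{2r\sqrt{r^2+\Omega^2}} .
\label{law}
\end{equation}
\emph{Under Eq.~(\ref{range}), the bound (\ref{upper}) holds for every spectrum, of
bounded support or not, with $\tau_S$ replaced by $t_*$. Theorem 1(b) holds with
$\tau_S$ replaced by $(1-\omega^2/W^2)^{-1/2}\,[\,t_*+CL(\ln N)/W\,]$.}
\medskip

The two exponents thus agree to leading order once the continuum extends over
$W\gg r+L(\ln N)/t_*$.

We begin the proofs with a Blaschke product. Let $D(z)=\sqrt{1-z^2/W^2}$ with
$D(0)=1$. The function $\zeta=z/D$ maps the upper half plane into itself,
$(-W,W)$ onto the real axis, and $i\omega_n$ to $i\xi_n$. Put
\begin{equation}
B_S(z)=\prod_{j\in S}\frac{z-i\xi_jD(z)}{z+i\xi_jD(z)},\qquad h_S=-\ln|B_S| .
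\end{equation}
Then $|B_S|=1$ on $E$ and $|B_S|\le1$ in the upper half plane. On the rest of the
real axis $D$ is imaginary and $\xi_j|D|<|x|$, so $0<B_S\le1$ there. For
$j\notin S$ we have $h_S(i\omega_j)=V_S(j)$. The normal derivative of $h_S$ at
$\omega$ is $\sum_{j\in S}2\xi_j\zeta'(\omega)/(\zeta(\omega)^2+\xi_j^2)$, which
equals $\tau_S(\omega)$.

In the upper half disc of radius $\kappa r$ about $\omega$, the function $h_S$ is
non-negative and harmonic, and it vanishes on the diameter. With
$s=\eta/(\kappa r)\le1/2$, the Poisson kernel of this half disc at $z$ is
proportional to
\[
\frac{(1-s^2)\,4s\sin\phi}{(1+s^2)^2-4s^2\sin^2\phi}=4s\sin\phi\,[1+O(s^2)] .
\]
Therefore
\begin{equation}
h_S(z)=\eta\,\tau_S(\omega)\,[1+O(\eta^2/r^2)] .
\label{h}
\end{equation}
This remains true if some points of $S$ are repeated.

We shall often use one counting fact. Call $f\ge0$ unimodal if its superlevel sets
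are intervals. If two measures differ by at most $d$ on every interval, then
integration over the levels of $f$ shows that
\begin{equation}
\text{their integrals of a unimodal $f$ differ by at most }d\,\sup f .
\label{count}
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{Let $S$ be balanced and
$m=\lfloor L/(100\ln N)\rfloor$. Form $S'$ by deleting every $m$th point of $S$,
and form $S''$ by doubling the same points. Then}
\begin{equation}
V_{S'}(j)\le L-50\ln N\quad(j\in S'),\qquad
|B_{S''}(i\omega_n)|\le\epsilon\quad(0\le n<N).
\label{thin}
\end{equation}
\emph{Moreover $\tau_{S'}=(1-1/m)\tau_S+O(1/r)$ and
$\tau_{S''}=(1+1/m)\tau_S+O(1/r)$. The second part of Eq.~(\ref{thin}) needs only
the second part of Eq.~(\ref{bal}).}

\emph{Proof.} Since $W>\pi T$, we have
$d\ln\xi/d\ln\omega_n=(1+\omega_n^2/W^2)^{-1}\ge1/(5N^2)$. Also
$\ln(\omega_{n+1}/\omega_n)\ge1/N$ for $n\le N-2$. Hence
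\[
v_{jk}=\ln\coth\tfrac12|\ln(\xi_j/\xi_k)|\le\ln(1+10N^3)\le K\equiv7\ln N .
\]
If we set $v_{jj}=K$, then $k\mapsto v_{jk}$ is unimodal. The selected points
differ from $1/m$ times the counting measure of $S$ by at most one on each
interval. Apply Eq.~(\ref{count}) and $L/m\ge100\ln N$. For $j\in S'$ this gives
\[
V_{S'}(j)\le(1-1/m)V_S(j)+K\le L-53\ln N .
\]
For $j\notin S$ it gives $V_{S''}(j)\ge(1+1/m)V_S(j)-K\ge L$. For $j\in S$ the
product $B_{S''}$ vanishes at $i\omega_j$. Finally, the terms of Eq.~(\ref{tau})
are unimodal in $j$ and at most $C/r$, so Eq.~(\ref{count}) gives the claims on
$\tau$. \qed
\medskip

Since $1/m\le200(\ln N)/L$, Eq.~(\ref{h}) and the lemma yield
\begin{equation}
h_{S'}(z)\ge(1-C\theta)\eta\tau_S-C,\qquad h_{S''}(z)\le(1+C\theta)\eta\tau_S+C .
\label{hh}
\end{equation}

\emph{Proof of Theorem 1(a).} The argument is a noisy version of the Weyl disc
estimate for moment problems \cite{Akh}. Let first $W=\infty$, and let $B=B_U$ for
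any nonempty subset $U$ with $V_U(j)\le\ell$ on $U$. The residue $c_j$ of $1/B$ at
$i\omega_j$ has modulus $2\omega_je^{V_U(j)}$. For real $x$, partial fractions give
\[
\frac{\eta}{B(x)|x-z|^2}=\frac1{2i}\left[\frac{1}{B(z)(x-z)}
-\frac{\overline{B(z)}}{x-\bar z}\right]
+\sum_{j\in U}\frac{\eta\,c_j}{[(i\omega_j-\omega)^2+\eta^2](x-i\omega_j)} .
\]
Integrate against $\nu-\mu$. The left side has modulus at most
$\pi(\hat A_\eta+A_\eta)$. The first term on the right has modulus at least
$|\Delta(z)|\sinh h_U(z)$. In the sum, $\eta\le r/2$ gives
$|(i\omega_j-\omega)^2+\eta^2|\ge3\omega_j^2/4$. Since
$\sum_n\omega_n^{-2}\le\beta^2/8$, the Cauchy--Schwarz inequality bounds the sum by
$(16/3\sqrt8)\beta^2\eta\epsilon e^\ell$. Hence
\begin{equation}
|\hat A_\eta(\omega)-A_\eta(\omega)|\le
\frac{\hat A_\eta(\omega)+A_\eta(\omega)+\beta^2\eta\,\epsilon\,e^{\ell}}
{\sinh h_U(z)} .
\label{bar}
\end{equation}
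Take $U=S'$ and use Eqs.~(\ref{thin}) and (\ref{hh}). This proves
Eq.~(\ref{upper}) when $h_{S'}(z)\ge1$. Otherwise Eq.~(\ref{upper}) is trivial.

Now let $W<\infty$ and $B=B_{S'}$. The fit may put weight outside $E$, and this
weight has to be controlled. Changing the sign of $D$ turns $B$ into $1/B$. Thus
\[
R_1=\frac{B+1/B}{2},\qquad R_2=\frac{D\,(B-1/B)}{2i}
\]
are rational functions of $z$, real on the real axis. At infinity $R_1$ is bounded
and $R_2=O(z)$. On $E$ we have $|R_k|\le1$. Off $E$ we have $R_1\ge1$ and
$|R_k|\le(|x|/W)R_1$.

The finite poles of $R_k$ are simple and lie at the points $p=\pm i\omega_j$ with
$j\in S'$. Their residues $c_p$ obey
\[
|c_p|\le\omega_j(1+\omega_j^2/W^2)^{3/2}e^{V_{S'}(j)}\le CN^4Te^{V_{S'}(j)} .
\]
Since $\sum_n|\Delta(i\omega_n)|\le2\sqrt N\beta\epsilon$, Eq.~(\ref{thin}) gives
$\sum_p|c_p\Delta(p)|\le CN^{-2}$.

The function $1+R_1$ is non-negative on the whole real axis, including infinity.
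Expand it in partial fractions and use $\nu(\mathbb R)\le\mu(\mathbb R)$ to get
\begin{equation}
\int(1+R_1)\,d\nu\le\int(1+R_1)\,d\mu+CN^{-2}\le C .
\label{leak}
\end{equation}
Next expand $\eta R_k(x)/|x-z|^2$ in partial fractions and integrate against
$\nu-\mu$. This gives
\[
|\im(R_k(z)\Delta(z))|\le\int\frac{\eta|R_k(x)|}{|x-z|^2}\,d(\nu+\mu)
+\frac{C\eta}{N^2r^2} .
\]
The integral over $E$ is at most $\pi(\hat A_\eta+A_\eta)$. Off $E$ we have
$|x-z|\ge\kappa|x|$, so by Eq.~(\ref{leak}) the remaining integral is at most
$C\eta/W^2$. This is at most $CA_\eta$, because $A_\eta\ge\eta/(4\pi W^2)$.
Therefore
\[
|\im(R_k\Delta)|\le CM\quad(k=1,2),\qquad M=\hat A_\eta+A_\eta+\eta/\Omega^2 .
\]

Since $|z|\le(1-\kappa/2)W$, we have $\re D\ge c$ and $|D|\le\sqrt2$. If $|B(z)|$ is
below a small constant, the ratio $R_2/R_1=iD(1-B^2)/(1+B^2)$ is bounded and has
imaginary part at least $c$. The two bounds then control both components of
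$R_1\Delta$, so $|\Delta(z)|\le CM/|R_1(z)|\le C|B(z)|M$. If $|B(z)|$ is not below
that constant, $|\hat A_\eta-A_\eta|\le C|B(z)|M$ is trivial.
Equation~(\ref{hh}) completes the proof. \qed
\medskip

\emph{Proof of Theorem 1(b).} We may assume $\bar w>0$. Let $q(z)$ be the conformal
map of the complement of $E$ onto the unit disc given by $z=W(q+1/q)/2$. Let $F$ be
the outer function on the disc with $|F(e^{i\phi})|=w(W\cos\phi)$ and $F(0)>0$
\cite{Gar}. It is bounded, it is real for real $q$, and $|F(q(z))|=\bar w$. Extend
$B_{S''}$ by reflection across the real axis outside $E$, and put
\[
\Delta_k=\pi\,B_{S''}\,F(q)\,q^k,\qquad k=2,3 .
\]
Each $\Delta_k$ is bounded and analytic off $E$, real on the real axis outside
$E$, and $O(z^{-2})$ at infinity. By Cauchy's formula it is the Green function of
the signed density $f_k(x)=-\pi^{-1}\im\Delta_k(x+i0)$ on $E$. This density obeys
$|f_k|\le w$ and $\int f_k\,dx=0$. Hence $\mu\pm f_k\,dx$ are probability measures.

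The same reasoning without the factor $B_{S''}$ gives
$|\pi F(q)q^k|\le1/\omega_n$ at $i\omega_n$. By Eq.~(\ref{thin}),
$|\Delta_k(i\omega_n)|\le\epsilon/\omega_n$, so $\|\Delta_k\|\le\epsilon/\sqrt8$.

At $z$ we have $|q|\ge1/3$ and $|\cos\arg q|\le|\omega|/W\le1-\kappa$. Thus
$|\im q|\ge c$. Since $\Delta_3=q\Delta_2$, one of the two functions satisfies
$|\im\Delta_k(z)|\ge c|\Delta_2(z)|\ge c\,e^{-h_{S''}(z)}\bar w$. Now use
Eq.~(\ref{hh}). \qed
\medskip

\emph{Proof of Theorem 2.} We construct a balanced set for $W=\infty$. Its density
solves an equilibrium problem in which the Matsubara density $\beta/2\pi$ is an
upper constraint. Such problems were introduced by Rakhmanov, and Beckermann and
Gryson applied them to rational functions on discrete sets \cite{Rakh}. We verify
the solution directly.

For $0<v<1$, define $0<a_v<b_v$ by $a_v^2+b_v^2=\Omega^2$ and $2a_vb_v=v\Omega^2$.
The intervals $(a_v,b_v)$ shrink as $v$ grows. On $(a_v,b_v)$ put
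\[
d\sigma_v=\frac{dy}{\sqrt{(y^2-a_v^2)(b_v^2-y^2)}}
=\frac{dy}{\sqrt{y^2(\Omega^2-y^2)-v^2\Omega^4/4}} ,
\]
and let $\sigma=(\beta\Omega^2/2\pi^2)\int_0^\lambda\sigma_v\,dv$. Integration over
$v$ gives
\begin{equation}
\frac{d\sigma}{dy}=\frac{\beta}{\pi^2}\arcsin\min\Big\{1,\
\frac{\lambda\Omega^2}{2y\sqrt{\Omega^2-y^2}}\Big\},\qquad0<y<\Omega .
\label{sigma}
\end{equation}
This is at most $\beta/2\pi$, with equality outside $J=(a_\lambda,b_\lambda)$. For
$\lambda=1$ the interval $J$ is empty.

In the variable $y^2$, the measure $2y\,d\sigma_v$ has the arcsine density. Its
Stieltjes transform is
\begin{equation}
\int\frac{2y\,d\sigma_v(y)}{x^2+y^2}=\frac{\pi}{\sqrt{(x^2+a_v^2)(x^2+b_v^2)}}
=\frac{\pi}{\sqrt{x^2(x^2+\Omega^2)+v^2\Omega^4/4}} .
\label{arcsine}
\end{equation}
Integrating over $v$ at $x=r$, we obtain
\begin{equation}
\int\frac{2y\,d\sigma(y)}{r^2+y^2}=t_*(\omega) .
\label{tint}
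\end{equation}

Consider the potential $u_v(y)=\int\ln|(y+y')/(y-y')|\,d\sigma_v(y')$. It vanishes
at $y=0$, and its derivative is the principal value of Eq.~(\ref{arcsine}) at
$x=iy$. This derivative is positive for $y<a_v$, zero on $(a_v,b_v)$ and negative
for $y>b_v$. So $u_v$ takes its maximum on all of $[a_v,b_v]$. By Landen's
transformation the maximum is
\[
\pi\int_0^{a_v}\frac{dy}{\sqrt{(a_v^2-y^2)(b_v^2-y^2)}}
=\frac\pi{2\Omega}\int_0^\pi\frac{d\phi}{\sqrt{1+v\cos\phi}} .
\]
Since $\beta\Omega=2\pi N$, the potential $u$ of $\sigma$ satisfies
\begin{equation}
u(y)\le\frac N2\int_0^\lambda\!dv\int_0^\pi\frac{d\phi}{\sqrt{1+v\cos\phi}}
=N\lambda\int_0^\pi\frac{d\phi}{1+\sqrt{1+\lambda\cos\phi}} ,
\label{u}
\end{equation}
with equality on $J$. The right side increases from $0$ to $2N\ln(1+\sqrt2)$ as
$\lambda$ goes from $0$ to $1$. Hence $\lambda$ is well defined, $u\le L$
everywhere, and $u=L$ on $J$. The inner integral is at least $\pi$ by Jensen's
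inequality, so $N\lambda\le2L/\pi$.

We now round $\sigma$ to a set $S$. Include every $\omega_n$ outside $J$. Include
$\omega_n\in J$ when
$\lfloor\sigma(0,\omega_n]\rfloor>\lfloor\sigma(0,\omega_{n-1}]\rfloor$, where
$\omega_{-1}$ is read as $0$. The mass between neighboring frequencies is at most
one. Hence the counting measure of $S$ differs from $\sigma$ by at most $2$ on an
interval inside $J$, and by at most $1$ on an interval outside $J$. On any interval
in $(0,\Omega)$ the difference is at most $4$.

Apply Eq.~(\ref{count}) to $f(y)=\min\{K,\ln|(\omega_j+y)/(\omega_j-y)|\}$. The sum
of $f$ over $S$ is $V_S(j)$ or $V_S(j)+K$. The truncation at $K$ changes the
integral against $\sigma$ by at most $(\beta/2\pi)\,4\Omega e^{-K}\le1$. Thus
\[
|V_S(j)-u(\omega_j)|\le5K+1\le40\ln N .
\]
Every omitted frequency lies in $J$, so $S$ is balanced.

Next apply Eq.~(\ref{count}) to $2y/(r^2+y^2)\le1/r$, and use Eq.~(\ref{tint}).
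Replacing $r$ by $\omega$ in the resulting sum changes it by at most
$4\pi^2T^2\sum_n\omega_n/(r^2+\omega_n^2)^2=O(1/r)$. Therefore
\begin{equation}
\tau_S(\omega)=t_*(\omega)+O(1/r)\qquad(W=\infty).
\label{tt}
\end{equation}
Since $\eta\le r$, Theorem 1(a) gives the first claim.

For the second claim, keep the same $S$ and let $W$ be finite. The ratio
$\xi_n/\omega_n$ decreases with $n$, so every $v_{jk}$ is at least its value at
$W=\infty$. The second part of Eq.~(\ref{bal}) therefore persists, and the proof of
Theorem 1(b) used no other property of $S$. Inserting
$\sqrt{1+\omega_j^2/W^2}\le1+\omega_j/W$ in Eq.~(\ref{tau}) gives
\[
\tau_S\le(1-\omega^2/W^2)^{-1/2}\,[\,t_*+O(1/r)+2|S|/W\,] .
\]
Finally, use $\arcsin s\le\pi s/2$ in Eq.~(\ref{sigma}) for $y>\pi T$. This yields
$|S|\le4+\tfrac12+\tfrac12N\lambda\ln(4N)\le CL\ln N$. \qed
\medskip

We now look at what Eq.~(\ref{law}) says in particular cases. For $N\gg L$,
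Eq.~(\ref{lambda}) gives $\lambda\simeq2L/(\pi N)$, and
\begin{equation}
t_*(\omega)\simeq\frac\beta\pi\arsinh\frac{2LT}{r\sqrt{1+r^2/\Omega^2}} .
\label{simple}
\end{equation}
In the range $LT\ll|\omega|\ll\Omega$ this is $2L/(\pi|\omega|)$. It does not depend
on temperature, and it reproduces the scaling of Ref.~\cite{MP}. At the Fermi level
$t_*\simeq(\beta/\pi)\ln L$, so doubling the number of digits adds only
$(\beta/\pi)\ln2$ to $t_*$. A double logarithm is what the loss of digits along a
strip suggests \cite{Tref}. Beyond $L=2N\ln(1+\sqrt2)$, or about $0.77N$ decimal
digits, more precision gains nothing at leading order, and
$t_*=(\beta/2\pi)\ln(1+\Omega^2/r^2)$.

At fixed $N$ and $\omega$, Eq.~(\ref{simple}) decreases both when
$T\gtrsim|\omega|/L$ and when $T\lesssim|\omega|/(2\pi N)$. For $N=128$, $L=32$ and
$\omega=4.4$, which correspond to the Hubbard example of Ref.~\cite{Liu},
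Eq.~(\ref{law}) evaluates to $t_*\approx1.7,\ 3.7,\ 4.4,\ 2.7$ at
$T=0.5,\ 0.1,\ 0.02,\ 0.004$. This agrees with the degradation reported there at
both ends of the temperature range. The comparison is only indicative, since these
parameters do not satisfy $L\ge100\ln N$.

Our last example is a delta peak inside a continuum. A strong peak is located much
more accurately than $1/t_*$, and the limit is set by the height of the background.

\medskip\noindent\textbf{Theorem 3.} \emph{There are absolute constants
$c_0,c,C>0$ with the following property. Let $\mu=Z\delta_p+\mu_b$ with
$Z,\mu_b\ge0$. Put $t=t_*(p)$ and $r=\sqrt{p^2+\pi^2T^2}$, and assume
$L\ge200\ln N$ and $rt\ge C$. For $k=0,1,2$ write
$M_k(\nu)=\int_{|x-p|\le c_0/t}(x-p)^k\,d\nu(x)$.}

\emph{(a) Suppose $\mu_b([p-s,p+s])\le w_0s$ for all $s\ge1/t$, where
$w_0\ge1/(t\Omega^2)$. Then every acceptable fit obeys
$|M_k(\nu)-Z\delta_{k0}|\le Cw_0/t^{k+1}$ for $k=0,1,2$.}

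\emph{(b) Suppose $d\mu_b\ge w_0\,dx/[1+t^2(x-p)^2]$. Let $\gamma\ge0$ be any
measure on $|x-p|\le c_0/t$ with $|M_k(\gamma)-Z\delta_{k0}|\le cw_0/t^{k+1}$ for
$k=0,1,2$. Then there is a spectrum $\gamma+\mu_b'$, with
$\mu_b/2\le\mu_b'\le3\mu_b/2$, whose Green function is within $\epsilon$ of $G$.}
\medskip

For $Z\gg w_0/t$, the uncertainties of the weight, the position and the root mean
square width of the peak are therefore of exact order
\[
\frac{w_0}{t_*},\qquad\frac{w_0}{Zt_*^2},\qquad\sqrt{\frac{w_0}{Zt_*^3}} .
\]

\emph{Proof.} Take $W=\infty$ and the set $S$ of Theorem 2. Split $S'$ into its
alternate points $S_1$ and $S_2$. By the lemma and Eqs.~(\ref{count}) and
(\ref{tt}), the values $\tau_U(p)$ for $U=S_1,S_2,S''$ lie within constant factors
of $t$. On the disc $|z-p|\le1/t\le r/2$ we have $|B_U'/B_U|\le4\tau_U(p)$. Hence
$|B_U|^{\pm1}\le C$ on that disc.

(a) We use an analogue of the Jackson kernel,
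\[
\Phi(x)=\prod_{U=S_1,S_2}\frac{2-B_U(x)/B_U(p)-B_U(p)/B_U(x)}{\tau_U(p)^2\,(x-p)^2} .
\]
It is non-negative on the real axis, and $\Phi(p)=1$ because
$B_U'(p)/B_U(p)=i\tau_U(p)$. By the maximum principle $|\Phi|\le C$ on the disc, so
$\Phi(x)\le C(1+t|x-p|)^{-4}$ for all real $x$. By Cauchy's estimates,
\begin{equation}
\Phi(x)=1+\Phi'(p)(x-p)+O(t^2(x-p)^2),\qquad|\Phi'(p)|\le Ct,
\label{taylor}
\end{equation}
for $|x-p|\le1/(2t)$. Choose $c_0\le1/4$ so that $\Phi\ge1/2$ in the window
$|x-p|\le c_0/t$.

For $k\le2$, the rational function $(x-p)^k\Phi$ vanishes at infinity. Its only
poles are simple ones at $\pm i\omega_j$ with $j\in S'$. Their residues are at most
$C\omega_je^{V_{S'}(j)}t^{-4}r^{k-4}$. By Eq.~(\ref{thin}), its integral against
$\nu-\mu$ is at most $CN^{-2}t^{-4}r^{k-4}\le Cw_0/t^{k+1}$ in modulus. Summing over
dyadic shells about $p$ gives the same bound for its integral against $\mu_b$.
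Hence
\begin{equation}
\int(x-p)^k\Phi\,d\nu=Z\delta_{k0}+O(w_0/t^{k+1}),\qquad k=0,1,2 .
\label{mom}
\end{equation}
For $k=2$ the integrand is non-negative, which bounds $M_2(\nu)$. It also shows
that the region outside the window contributes $O(w_0/t^{k+1})$ to
Eq.~(\ref{mom}) for $k=0,1$. Inserting Eq.~(\ref{taylor}) then bounds first
$M_1(\nu)$ and then $M_0(\nu)-Z$.

(b) Let $H(z)=B_{S''}(z)/[1-it(z-p)]^2$, so that $|H(x)|=1/[1+t^2(x-p)^2]$ on the
real axis. For real $u$ in the window, the function $H(z)/[H(u)(z-u)]$ is, in the
upper half plane, the Green function of the signed measure
\[
\delta_u+k(x,u)\,dx,\qquad k(x,u)=-\frac{\im[H(x)/H(u)]}{\pi(x-u)} .
\]
This measure has total weight zero, since the function is $O(z^{-3})$.

Write the imaginary part using $H^*(u)=\overline{H(\bar u)}$. Then $k(x,u)$ is
analytic in $u$ on $|u-p|\le1/t$, where $1/H$ and $1/H^*$ are bounded. One of the
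circles of radii $1/t$ and $1/(2t)$ about $p$ is at distance at least $1/(4t)$ from
$x$. The maximum principle on that circle gives $|k(x,u)|\le Ct|H(x)|$ for
$|u-p|\le1/(2t)$.

Now add to $\mu$ the integral of these signed measures against
$d(\gamma-Z\delta_p)(u)$. This replaces $Z\delta_p$ by $\gamma$ and preserves the
total weight. By Taylor expansion in $u$, the background density changes by at most
\[
C|H(x)|\,\big[\,t|M_0(\gamma)-Z|+t^2|M_1(\gamma)|+t^3M_2(\gamma)\,\big]
\le\tfrac12w_0|H(x)|
\]
if $c$ is small. The hypothesis on $\mu_b$ gives $\pi w_0/t\le1$, so
$\gamma-Z\delta_p$ has total variation at most $2.1$ for small $c$. Also
$|1/H(u)|\le17/16$. By Eq.~(\ref{thin}), $G(i\omega_n)$ changes by at most
$2.3\,\epsilon/\omega_n$. The norm of the change is at most
$2.3\,\epsilon/\sqrt8<\epsilon$. \qed
\medskip

Some remarks on scope are in order. The upper bounds are unchanged if the noise and
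the residue are allowed to reach $N\epsilon$, because Eq.~(\ref{thin}) leaves a wide
margin. They therefore cover independent Gaussian errors of size $\beta\epsilon$ per
point, with probability at least $1-1/N$. The lower bounds apply to such errors as
well, since the two data distributions then overlap by a fixed fraction.

The constants in our theorems are crude, and Eq.~(\ref{law}) is proved only as a
leading order law for $L\gg\ln N$. At moderate precision one should use
Eq.~(\ref{bar}). It holds for all $N$, all $\epsilon$ and all $\eta\le r/2$, and it
contains no unspecified constant. The lower bounds need a continuum, and purely
discrete spectra can be resolved better. We have not treated the immediate vicinity
of a band edge, bosonic kernels or matrix valued spectra. No numerical tests are
reported here.

In summary, a least square fit constrained only by positivity and the sum rule has
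the best error exponent that Matsubara data allow. The noisy data act as exact data
on a balanced subset of frequencies, and the phase velocity of the associated
Blaschke product sets the resolution at each real frequency. For wide bands this
gives the closed formula (\ref{law}). It states in advance how the resolution
depends on temperature, precision and the number of frequencies, and it fixes how
well a quasiparticle peak can be separated from its background.

\end{document}
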